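\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[letterpaper]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\calT}{\mathcal T}
\newcommand{\bG}{\overline G}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\id}{id}

\title{On the index of a completion of a commensuration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Touikan proved that a commensuration between two groups is induced by embeddings into a common finite index overgroup exactly when the groups share a finite index normal subgroup $N$ and their images in $\out(N)$ generate a finite group. We determine how large the overgroup has to be. The finite quotients involved give an evident lower bound $s$ for the index of $N$. We prove that there is always an overgroup in which $N$ has index at most $2^{cs}$, where $c$ is an absolute constant, and we give examples in which exponential index is unavoidable. The results extend to commensurating graphs of groups.
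\end{abstract}
\maketitle

\section{Introduction}

While comparing Leighton's Graph Covering Theorem \cite{Lei} with its proof by tree lattices \cite{BK}, Touikan determined when a commensuration comes from a common overgroup. A \emph{commensuration} $G_1\geq H\leq G_2$ is a pair of embeddings of $H$ as a finite index subgroup. A \emph{completion} of it is a group $K$ with finite index embeddings of $G_1$ and $G_2$ that agree on $H$. By \cite[Theorem A]{Tou}, a completion exists if and only if $H$ has a finite index subgroup $N$, normal in both $G_1$ and $G_2$, for which the images of $G_1$ and $G_2$ in $\out(N)$ generate a finite group $\Gamma$. We then call the commensuration \emph{out-finite over $N$}.

Minasyan extended this criterion to graphs of groups in the appendix of \cite{Tou}, and Cusinato \cite{Cus} proved a version for pro-$\mathcal C$ groups. These results assert existence only. We consider the quantitative problem.

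\begin{question}\label{qu:one}
Given a commensuration that is out-finite over $N$, what is the least index $\mu=[K:N]$ of $N$ in a completion $K$?
\end{question}

Put $\gamma=|\Gamma|$ and $n=\mathrm{lcm}([G_1:N],[G_2:N])$. If $K$ is generated by $G_1$ and $G_2$, then $K/N$ is a finite group that contains the amalgam $G_1/N\geq H/N\leq G_2/N$ and maps onto $\Gamma$ compatibly with it. Let $s$ be the least order of a finite group with these properties. Then $\mu\geq s$ and $\gamma\leq s\leq\gamma\, n!$. Moreover $s=\gamma$ whenever both groups $G_i/N$ embed in $\out(N)$ (Lemma \ref{lem:model}).

The constructions in \cite{Tou,Cus} pass to a finite index submodule of a certain module for a finite group. If one keeps track of indices in the averaging argument of \cite[\S2]{Cus}, one gets $\mu\leq s^{s+1}=2^{O(s\log s)}$. The correct order of the exponent turns out to be $s$.

\begin{mainthm}\label{thm:A}
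There is an absolute constant $c$ such that every commensuration that is out-finite over $N$ has a completion $K$ with
\[
[K:N]\leq\min\{2^{cs},\ 2^{c\gamma n^6}\}.
\]
In particular, if $G_1/N$ and $G_2/N$ embed in $\out(N)$, one can take $[K:N]\leq 2^{c\gamma}$.
\end{mainthm}

No assumption is made on $N$, and the bounds do not depend on it. The next result shows that exponential growth occurs over every finite amalgam of negative Euler characteristic.

\begin{mainthm}\label{thm:B}
Let $A_1\geq A_0\leq A_2$ be finite groups with
$\beta=|A_0|^{-1}-|A_1|^{-1}-|A_2|^{-1}>0$, and let $\varepsilon>0$. There are out-finite commensurations with $s=\gamma$ arbitrarily large, whose quotient by $N$ is $A_1\geq A_0\leq A_2$, and all of whose completions satisfy
\[
[K:N]\geq 2^{(\beta-\varepsilon)s}.
\]
In these examples $N$ is the direct product of a free group and a free abelian group, both of finite rank.
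\end{mainthm}

For instance, this happens with $H=N$ of index $2$ in $G_1$ and index $3$ in $G_2$. Since $\beta$ can be close to $1$, the constant in Theorem \ref{thm:A} cannot be less than $1$. Together the two theorems answer Question \ref{qu:one}:
\begin{quote}
\emph{In the worst case, $\log\mu$ grows linearly in $s$.}
\end{quote}
For fixed $n$ the same holds with $\gamma$ in place of $s$, in the range covered by Theorem \ref{thm:B}. For a graph of groups with $e$ edges the exponent becomes $ces$, and the dependence on $e$ is also optimal (Theorems \ref{thm:lower} and \ref{thm:upper}). We do not determine the best constant $c$, and we do not claim that the power $n^6$ is optimal.

Our approach is to turn Question \ref{qu:one} into a question about integral representations of finite groups. The translation is exact in the worst case (Propositions \ref{prop:build} and \ref{prop:worst}). The main work is then the following theorem.

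\begin{mainthm}\label{thm:C}
There is an absolute constant $c$ with the following property. If a finite group $S$ acts without inversions on a finite graph $Y$ with $e$ orbits of edges, then $H_1(Y;\bbZ)$ has a submodule of index at most $2^{ce|S|}$ whose inclusion factors through a projective $\bbZ S$-module.
\end{mainthm}

The gap between $s$ and $\mu$ is related to the Eilenberg--Mac Lane obstruction in $H^3(\Gamma,Z(N))$ \cite{EM}, which must vanish on inflation to $K/N$. Deng \cite{Den1,Den2} has recently studied the smallest extensions of a finite abelian group that kill degree three classes with coefficients in $\mathbb R/\mathbb Z$; see \cite{Den2} for earlier work of Jones and Opolka. Here both the group and the coefficient module are arbitrary.

We have borrowed three ideas. The module used in Section \ref{sec:lattices} is the one in Minasyan's appendix to \cite{Tou}. Realizing an obstruction on the product of a free group and an abelian group goes back to \cite{EM}. Our use of subgroups that commute with their conjugates is in the spirit of the estimates for homology torsion in \cite{AGN}.

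The proof of Theorem \ref{thm:C} uses the classification of finite simple groups, both directly and through three results that we quote when needed. If $S$ is solvable, none of this is required. Everything else rests on Bass--Serre theory \cite{Ser} and elementary module theory.

\section{Completions and lattices}\label{sec:lattices}

Let $G$ be the fundamental group of a finite connected graph of groups with $e\geq1$ edges and vertex groups $G_v$. Let $N\lhd G$ be a subgroup that has finite index in every vertex group and every edge group. Assume that the image $\Gamma$ of $G$ in $\out(N)$ is finite. As in \cite[Appendix]{Tou}, we say that the graph of groups is \emph{tame over $N$}. A \emph{completion} is a homomorphism $G\to K$ that maps each $G_v$ injectively onto a subgroup of finite index. The setting of the introduction is the case $G=G_1*_HG_2$, where $e=1$.

The group $\bG=G/N$ acts on the Bass--Serre tree $\calT$ with finite stabilizers. Put $\gamma=|\Gamma|$ and $n=\mathrm{lcm}_v[G_v:N]$. A \emph{finite model} is a surjection $\bG\to S$ onto a finite group that is injective on each $G_v/N$ and through which $\bG\to\Gamma$ factors. Let $s$ be the least order of a finite model.

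\begin{lem}\label{lem:model}
We have $\gamma\leq s\leq\gamma\,n!$, and $s=\gamma$ if every $G_v/N$ embeds in $\out(N)$. Every completion satisfies $[K:N]\geq s$.
\end{lem}
\begin{proof}
Let each $G_v/N$ act freely on $\{1,\dots,n\}$. Two free actions of a finite group on this set are conjugate, so the actions can be matched along the edges. This gives a homomorphism $\bG\to\Sym(n)$ under which all vertex groups act freely. The image of $\bG$ in $\Gamma\times\Sym(n)$ is a finite model. If every $G_v/N$ embeds in $\out(N)$, then $\Gamma$ itself is one.

If $M$ is the kernel of a completion, then $M\cap G_v=1$. So $M$ centralizes $N$, and $G_v\cap MN=N$. Hence $G/MN$ is a finite model of order at most $[K:N]$.
\end{proof}

Let $S$ be a finite group. An \emph{$S$-lattice} is a $\bbZ S$-module that is free of finite rank over $\bbZ$. We call a map of lattices \emph{null} if it factors through a finitely generated projective module. Sums of null maps are null, and so are composites of a null map with arbitrary maps. A null map into $L$ lifts through every surjection of modules $W\to L$. Multiplication by $|S|$ on $L$ is null, because it factors through the free module $\bbZ S\otimes L$.

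A \emph{null sublattice} of $L$ is a finite index submodule whose inclusion is null. We define
\[
\kappa(L)=\kappa_S(L)=\min\{[L:L']: L'\text{ is a null sublattice of }L\}.
\]
An \emph{$S$-graph} is a finite oriented graph with an orientation preserving action of $S$.

Fix a finite model $\bG\to S$ with kernel $R$. Then $R$ acts freely on $\calT$, so it is free. The quotient $Y=R\backslash\calT$ is an $S$-graph with $e$ orbits of edges, and
\[
L=R^{ab}=H_1(Y)
\]
is an $S$-lattice. Let $G_0\leq G$ be the preimage of $R$, let $C$ be the centralizer of $N$ in $G_0$, and let $Z=Z(N)$. Since $G_0$ acts on $N$ by inner automorphisms, $G_0=NC$ and $C/Z\cong R$. As $R$ is free, $C\cong Z\times R$, and so $Z\cap[C,C]=1$. Conjugation by $N$ and by $C$ is trivial on $W=C/[C,C]$. We obtain an exact sequence of $\bbZ S$-modules
\begin{equation}\label{eqn:W}
0\to Z\to W\to L\to 0.
\end{equation}

\begin{prop}\label{prop:build}
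Let $\widetilde L\leq W$ be a submodule with $\widetilde L\cap Z=0$ whose image $L'\leq L$ has finite index. Then there is a completion with $[K:N]=|S|\,[L:L']$. In particular, there is a completion with $[K:N]=|S|\,\kappa(L)$.
\end{prop}
\begin{proof}
The preimage $M\leq C$ of $\widetilde L$ is normal in $G$. Since $G_v\cap G_0=N$ and $N\cap C=Z$, we have $M\cap G_v=M\cap Z=1$. Also $[G:MN]=|S|\,[L:L']$. So we may take $K=G/M$. For the last statement, lift the inclusion of a null sublattice to $W$ and let $\widetilde L$ be the image of the lift.
\end{proof}

\section{Commensurations whose completions are all large}

We first show that Proposition \ref{prop:build} cannot be improved. In this section $\bG$ is the fundamental group of a finite graph of finite groups. Any extension $1\to N\to G\to\bG\to1$ inherits a graph of groups decomposition, by taking preimages of the vertex and edge groups.

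\begin{prop}\label{prop:worst}
Let $R\lhd\bG$ be a nonabelian free subgroup of finite index. Put $S=\bG/R$ and $L=R^{ab}$. There is an extension $G$ of $\bG$ by a group $N\cong R\times\bbZ^r$ such that $\bG\to\out(N)$ has kernel $R$ and the least index of $N$ in a completion is exactly $|S|\,\kappa(L)$.
\end{prop}
\begin{proof}
Choose a finitely generated free $\bbZ S$-module $P$ and a surjection $q:P\to L$ whose kernel $Z$ contains a copy of $\bbZ S$. Write $[g]$ for the class in $L$ of $g\in R$. Let
\[
G=\{(g,h,x)\in\bG\times\bG\times P:\ hg^{-1}\in R,\ q(x)=[hg^{-1}]\},
\]
with product $(g,h,x)(g',h',x')=(gg',hh',x+h\cdot x')$. This is a subgroup of $\bG\times(P\rtimes\bG)$, since $[hh'(gg')^{-1}]=[hg^{-1}]+h\cdot[h'g'^{-1}]$. The map $(g,h,x)\mapsto h$ is onto $\bG$. Its kernel $N$ is a central extension of the free group $R$ by $Z$. So $N\cong R\times Z$, with centre $Z$.

The subgroup $C=\{(1,h,x)\in G\}$ commutes with $N$, and $NC$ is the preimage of $R$. Since $S$ acts faithfully on $Z$, the kernel of $\bG\to\out(N)$ is exactly $R$, and $C$ is the full centralizer of $N$. The map $(1,h,x)\mapsto x$ is a $G$-equivariant surjection $C\to P$ with kernel $[C,C]$. Hence \eqref{eqn:W} is the sequence $0\to Z\to P\to L\to0$.

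Let $M$ be the kernel of a completion $G\to K$. Then $M\leq C$, and $Z$ embeds in $C/M$ as a central subgroup of finite index. By Schur's theorem, $C/M$ has finite commutator subgroup. As $Z$ is torsion-free, $Z\cap M[C,C]=1$. The image of $M$ in $P$ is therefore a submodule that maps isomorphically onto a finite index submodule $L'\leq L$. So the inclusion of $L'$ factors through $P$, and
\[
[K:N]\geq[G:MN]\geq|S|\,[L:L']\geq|S|\,\kappa(L).
\]
Proposition \ref{prop:build} gives a completion attaining this value.
\end{proof}

\begin{prop}\label{prop:cube}
Let $F$ be free of rank $d\geq2$, let $R$ be the kernel of the natural map $F\to U=(\bbZ/2)^d$, and let $L=R^{ab}$. Then $\kappa_U(L)\geq2^{(d-2)2^d}$.
\end{prop}
\begin{proof}
Let $g_1,\dots,g_d$ be the standard basis of $U$. Put $\Lambda=\bbZ U$ and $y_i=1-g_i$, so that $y_i^2=2y_i$. The monomials $y_X=\prod_{i\in X}y_i$, for $X\subseteq\{1,\dots,d\}$, form a $\bbZ$-basis of $\Lambda$. Let $\chi_X:\Lambda\to\bbZ$ be the character that sends $y_i$ to $2$ if $i\in X$ and to $0$ otherwise.

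For a lattice $E$, let $E_k$ consist of the elements whose $\chi_X$-component in $E\otimes\mathbb Q$ vanishes whenever $|X|<k$. Module maps preserve this filtration. The value $\chi_X(y_{X'})$ is nonzero exactly when $X'\subseteq X$. So $\Lambda_k$ is spanned by the $y_X$ with $|X|\geq k$, and $P_k=\Lambda_kP$ for every free module $P$.

Computing the homology of the Cayley graph gives $L=\ker\partial$, where $\partial:\Lambda^d\to\Lambda$ sends $(a_i)$ to $\sum a_iy_i$. Let $I$ be the augmentation ideal. If $(a_i)\in L$, then applying $\chi_{\{i\}}$ shows that $\chi_{\{i\}}(a_i)=0$. Hence $a_i\in2\Lambda+I$. Now let $L'$ be a null sublattice. Its inclusion factors through a free module, so
\begin{equation}\label{eqn:even}
L'_k\subseteq\Lambda_kL\subseteq2\Lambda_k^d+\Lambda_{k+1}^d.
\end{equation}

The group $\Lambda_k^d/\Lambda_{k+1}^d$ is free abelian of rank $d\binom dk$. It contains $L_k/L_{k+1}$, and $\partial$ identifies the quotient with $I\Lambda_k/I\Lambda_{k+1}$. That quotient is generated by the elements $y_iy_X$ with $|X|=k$. Each of these is $2y_X$ or $y_{X\cup\{i\}}$, so there are at most $\binom dk+\binom d{k+1}$ of them. The image of $L_k$ in the $\mathbb F_2$-vector space $\Lambda_k^d/(2\Lambda_k^d+\Lambda_{k+1}^d)$ thus has dimension at least $(d-1)\binom dk-\binom d{k+1}$. By \eqref{eqn:even}, the image of $L'_k+L_{k+1}$ is zero. Therefore
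\[
\log_2[L:L']=\sum_{k=0}^d\log_2[L_k:L'_k+L_{k+1}]\geq(d-2)2^d.\qedhere
\]
\end{proof}

Theorem \ref{thm:B} is the case $\bG=A_1*_{A_0}A_2$ of the next result.

\begin{thm}\label{thm:lower}
Suppose that $\bG$ has Euler characteristic $-\beta<0$, and let $\varepsilon>0$. There are extensions $G$ of $\bG$, tame over $N$ and with $s=\gamma$ arbitrarily large, all of whose completions satisfy $[K:N]\geq2^{(\beta-\varepsilon)s}$. The group $N$ is a product of a free group and a free abelian group of finite ranks.
\end{thm}
\begin{proof}
The group $\bG$ has free normal subgroups $F$ of arbitrarily large finite index $m$, and $F$ has rank $d=1+m\beta$. Define $R\leq F$ as in Proposition \ref{prop:cube}. It is characteristic in $F$, hence normal in $\bG$. The group $S=\bG/R$ has order $m2^d$ and contains $U=F/R$. A null sublattice for $S$ is also null for $U$. So
\[
\log_2\kappa_S(R^{ab})\geq(d-2)2^d=(\beta-1/m)|S|.
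\]
Take $m>1/\varepsilon$ and apply Proposition \ref{prop:worst}. The resulting extension has $s=\gamma=|S|$.
\end{proof}

A free group of rank $e$ has $\beta=e-1$. So an upper bound for graphs of groups must have an exponent that grows at least linearly in the number of edges.

\section{Bounding the index of a completion}

We now prove Theorems \ref{thm:C} and \ref{thm:A}. Logarithms are natural, and $c,c_1,c_2,\dots$ are absolute constants. We often use the inequality $\log x\leq\sqrt x$.

The index $\kappa$ alone is too coarse for our induction. We need an invariant that gives better bounds on lattices of small rank. For a finite $\bbZ S$-module $J$, put
\[
\|J\|=\max\frac{\log|J_0|}{\sqrt{r|S|}},
\]
where the maximum is over all $r\geq1$ and all \emph{subgroups} $J_0\leq J$ generated by $r$ elements. For an $S$-lattice $L$, put
\[
\lambda(L)=\lambda_S(L)=\inf\{\|L/L'\|:L'\text{ is a null sublattice}\},\qquad\rho(L)=\sqrt{\rk L/|S|}.
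\]
We write $\Omega L$ for the kernel of a surjection onto $L$ from a finitely generated projective module. By Schanuel's lemma, it is well defined up to projective summands.

\begin{lem}\label{lem:calc}
The following hold for $S$-lattices.
\begin{enumerate}[(1)]
\item $\log\kappa(L)\leq|S|\,\rho(L)\lambda(L)$.
\item Both $\lambda$ and $\log\kappa$ are unchanged by adding projective summands. If the sequence $0\to L_1\to L_2\to L_3\to0$ is exact, then the value of either function on an interior term of the list
\[
\dots,\ \Omega^2L_2,\ \Omega^2L_3,\ \Omega L_1,\ \Omega L_2,\ \Omega L_3,\ L_1,\ L_2,\ L_3
\]
is at most the sum of its values on the two neighbouring terms.
\item Let $f:L\to M$ and $g:M\to L$ be maps such that $m\id_L-gf$ is null, where $m\geq1$. Then $\lambda(L)\leq\lambda(M)+\rho(L)\log m$. In particular, $\lambda(L)\leq\rho(L)\log|S|$.
\item If $B\leq S$ and $M$ is a $B$-lattice, then $\lambda_S(\Ind_B^SM)\leq\lambda_B(M)$. Also $\lambda_B(L)\leq[S:B]^{1/2}\lambda_S(L)$.
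\item Suppose that $A\lhd S$ acts trivially on $L$. If $L'\leq L$ is a null sublattice for $S/A$, then $|A|L'$ is one for $S$. Hence
\[
\lambda_S(L)\leq|A|^{-1/2}\lambda_{S/A}(L)+\rho(L)\log|A|.
\]
\end{enumerate}
\end{lem}
\begin{proof}
Subgroups and quotients of an $r$-generated abelian group are $r$-generated. So $\|\cdot\|$ is subadditive on short exact sequences and does not increase on passing to submodules. An $r$-generated subgroup of $L/mL$ has order at most $m^{\min(r,\rk L)}$, which gives
\begin{equation}\label{eqn:scalar}
\|L/mL\|\leq\rho(L)\log m.
\end{equation}

(1) The group $L/L'$ is generated by $\rk L$ elements.

(2) Let $L_1'\leq L_1$ and $L_3'\leq L_3$ be null sublattices. Factor the inclusion of $L_3'$ through a projective module and lift. This gives a null map $\sigma:L_3'\to L_2$. Then $L_1'\oplus\sigma(L_3')$ is a null sublattice of $L_2$, and the quotient is an extension of $L_3/L_3'$ by $L_1/L_1'$. This proves the inequality at $L_2$.

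In particular, adding a projective module $P$ does not increase either function. Nor does it decrease them, because a null sublattice of $L\oplus P$ meets $L$ in a null sublattice of $L$. Finally, pulling back along a surjection $P\to L_3$ with $P$ projective gives an exact sequence $0\to\Omega L_3\to L_1\oplus P\to L_2\to0$. Repeating this step gives the other inequalities.

(3) Let $M'\leq M$ be a null sublattice and put $L''=f^{-1}(M')$. The map $L''\to L$ given by $x\mapsto mx$ is null, so $mL''$ is a null sublattice of $L$. The module $L/L''$ embeds in $M/M'$, and \eqref{eqn:scalar} applies to $L''/mL''$. For the last claim take $M=0$ and $m=|S|$.

(4) Induction and restriction preserve null sublattices, and the second inequality follows. For the first, let $J=M/M'$ with $M'$ null, and put $m=[S:B]$. Let $\phi(r)$ be the logarithm of the product of the $r$ largest invariant factors of $J$, padded with ones. Then $\phi(r)$ is the largest value of $\log|J_0|$ over $r$-generated subgroups $J_0$. Extend $\phi$ linearly between integers. By concavity of the square root, $\phi(t)\leq\|J\|\sqrt{t|B|}$ for all real $t\geq0$. The corresponding function for $\Ind_B^SJ$, which is $J^m$ as a group, is $m\phi(r/m)\leq\|J\|\sqrt{r|S|}$.

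(5) For every $B\leq S$, multiplication by $|B|$ on $\bbZ[S/B]$ factors through $\bbZ S$. Apply this with $B=A$, and use \eqref{eqn:scalar}.
\end{proof}

For a finite group $S$ and $i=0,1,2$, put $\omega_i(S)=\lambda_S(\Omega^i\bbZ)$. Parts (3) and (4) of the lemma give $\omega_0(S)\leq1$ and
\begin{equation}\label{eqn:perm}
\lambda_S(\Omega^i\bbZ[S/B])\leq\omega_i(B).
\end{equation}
We will show that $\omega_1$ is bounded, and that $\omega_2$ grows at most linearly in the number of generators.

\begin{lem}\label{lem:omega1}
Every finite group $S$ satisfies $\omega_1(S)\leq c_1$.
\end{lem}
\begin{proof}
For $B\leq S$, let $I_{S/B}$ be the kernel of the augmentation $\bbZ[S/B]\to\bbZ$. Write $I_S=\Omega\bbZ$ for the case $B=1$. The exact sequence $0\to\Ind_B^SI_B\to I_S\to I_{S/B}\to0$ gives
\begin{equation}\label{eqn:omega1}
\omega_1(S)\leq\omega_1(B)+\lambda_S(I_{S/B}).
\end{equation}

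If $S=\langle g\rangle$ has prime order $p$, then $(g-1)I_S$ has index $p$ in $I_S$. It is null, since its inclusion is isomorphic to the composite $I_S\hookrightarrow\bbZ S\xrightarrow{g-1}I_S$. So $\omega_1(\bbZ/p)\leq\log p/\sqrt p\leq1$. If $B$ is normal of prime index in $S$, then Lemma \ref{lem:calc}(5) gives
\[
\lambda_S(I_{S/B})\leq(1+\log|B|)\,|B|^{-1/2}\leq4|B|^{-1/4}.
\]
Summing along a composition series shows that $\omega_1\leq4\sum_{j\geq0}2^{-j/4}$ on all solvable groups.

By a theorem of Sabatini \cite{Sab}, every sufficiently large finite group $S$ has a nilpotent subgroup $B$ of order at least $|S|^{1/(32\log\log|S|)}$. For this subgroup, $\lambda_S(I_{S/B})\leq\log|S|/\sqrt{|B|}$ is bounded. Now apply \eqref{eqn:omega1}.
\end{proof}

For an $S$-graph $Y$, let $v(Y)$ and $e(Y)$ be the numbers of orbits of vertices and of edges. Let $C_0(Y)$ and $C_1(Y)$ be the chain modules, and let $D(Y)\leq C_0(Y)$ be the image of the boundary map.

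\begin{lem}\label{lem:graph}
Let $Y$ and $Y'$ be $S$-graphs.
\begin{enumerate}[(1)]
\item If $Y$ is connected, then
\[
\omega_2(S)\leq\lambda(H_1(Y))+\sum_u\omega_2(S_u)+c_1e(Y),
\]
where $S_u$ runs over the stabilizers of representatives of the vertex orbits.
\item If $S$ permutes the components of $Y$ transitively, with stabilizer $S_*$, then
\[
\lambda(D(Y))\leq c_1+v(Y),\qquad\lambda(H_1(Y))\leq\omega_2(S_*)+c_1v(Y)+e(Y).
\]
\item If $Y$ and $Y'$ are connected and the order of every vertex stabilizer in either graph divides $m$, then
\[
\lambda(H_1(Y))\leq\lambda(H_1(Y'))+6\rho(H_1(Y))\log m.
\]
\end{enumerate}
\end{lem}
\begin{proof}
Apply Lemma \ref{lem:calc}(2) to $0\to D\to C_0\to H_0\to0$ and $0\to H_1\to C_1\to D\to0$. We get
\begin{align*}
\lambda(\Omega^2H_0)&\leq\lambda(\Omega^2C_0)+\lambda(\Omega D)\leq\lambda(\Omega^2C_0)+\lambda(\Omega C_1)+\lambda(H_1),\\
\lambda(D)&\leq\lambda(\Omega H_0)+\lambda(C_0),\\
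\lambda(H_1)&\leq\lambda(\Omega D)+\lambda(C_1)\leq\lambda(\Omega^2H_0)+\lambda(\Omega C_0)+\lambda(C_1).
\end{align*}
The modules $C_0$, $C_1$ and $H_0$ are permutation modules. So (1) and (2) follow from \eqref{eqn:perm} and Lemma \ref{lem:omega1}.

For (3), note that multiplication by $m$ is null on each chain module of either graph. Hence $m$ times any map out of such a module lifts through surjections. Lifting twice gives a chain map $f:C_*(Y)\to C_*(Y')$ that induces multiplication by $m^2$ on $H_0=\bbZ$. In the same way we get a chain map $g$ in the other direction.

The chain map $h=gf-m^4$ is zero on $H_0$. So $mh_0=\partial t$ for some $t:C_0(Y)\to C_1(Y)$. The map $mh_1-t\partial$ sends $C_1(Y)$ into $H_1(Y)$ and restricts to $mh$ on $H_1(Y)$. Multiplying by $m$ once more shows that $m^2gf-m^6$ is null on $H_1(Y)$. Now apply Lemma \ref{lem:calc}(3).
\end{proof}

The next proposition is the central step. It compares a sequence of graphs whose Betti numbers decrease geometrically, while the logarithms of the orders of their stabilizers grow only linearly.

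\begin{prop}\label{prop:step}
Let $S$ be generated by $d\geq1$ elements. Let $A\cong T^k$ be a minimal normal subgroup, where $T$ is simple and possibly abelian. Then
\[
\omega_2(S)\leq c_2d\,(1+\omega_2(T))+|A|^{-1/2}\omega_2(S/A).
\]
\end{prop}
\begin{proof}
Every finite simple group is generated by two elements (see \cite[\S1]{BLS}). Let $T^2$ act, through one factor, on a Cayley graph of $T$ for two generators. Lemmas \ref{lem:graph}(1) and \ref{lem:calc}(3) give
\begin{equation}\label{eqn:square}
\omega_2(T^2)\leq\sqrt{2/|T|}\,\log|T^2|+\omega_2(T)+2c_1\leq\omega_2(T)+2c_1+3.
\end{equation}

Let $x_1,\dots,x_d$ generate $S$. For $1\leq j\leq k$, let $A_j\leq A$ be the product of the first $j$ factors, and put $V_{ij}=\langle A_j,x_iA_jx_i^{-1}\rangle$. Then $V_{ij}\cong T^l$ for some $l\leq2j$. This is clear if $A$ is elementary abelian. Otherwise it holds because conjugation permutes the simple factors.

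Let $Y_j$ be the $S$-graph with vertex set $S/A_j\sqcup\bigsqcup_iS/V_{ij}$ in which, for each $i$, the vertex $gA_j$ is joined by one edge to $gV_{ij}$ and by another to $gx_i^{-1}V_{ij}$. The vertices $gA_j$ and $gx_iA_j$ are both adjacent to $gV_{ij}$, so $Y_j$ is connected. It has $2d$ orbits of edges, each isomorphic to $S/A_j$. Hence
\[
\rho(H_1(Y_j))\leq\sqrt{2d}\,|T|^{-j/2}.
\]

The vertex stabilizers of $Y_1$ are isomorphic to $T$ or $T^2$. Lemma \ref{lem:graph}(1) and \eqref{eqn:square} give
\[
\omega_2(S)\leq\lambda(H_1(Y_1))+(d+1)(\omega_2(T)+2c_1+3)+2dc_1.
\]
For $j<k$, Lemma \ref{lem:graph}(3) with $m=|T|^{2j+2}$ gives
\[
\lambda(H_1(Y_j))-\lambda(H_1(Y_{j+1}))\leq12(j+1)\sqrt{2d}\,|T|^{-j/2}\log|T|\leq12\sqrt{2d}\,(j+1)2^{-(j-1)/2}.
\]
The sum of the right-hand side over all $j$ is a constant times $\sqrt d$.

Finally, $A$ acts trivially on $Y_k$ and $S/A$ acts freely. So $H_1(Y_k)$ is $\Omega^2\bbZ$ for the group $S/A$. By Lemma \ref{lem:calc}(5),
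\[
\lambda(H_1(Y_k))\leq|A|^{-1/2}\omega_2(S/A)+\sqrt{2d}.
\]
Adding these inequalities completes the proof.
\end{proof}

For a cyclic group we have $\Omega^2\bbZ=\bbZ$, so $\omega_2\leq1$. For any $d$-generated group $S$, the homology of a Cayley graph gives $\omega_2(S)\leq\sqrt d\log|S|$. Now let $Q\lhd S$ be solvable. Applying Proposition \ref{prop:step} along a chief series through $Q$, and then this last bound to $S/Q$, we obtain
\begin{equation}\label{eqn:radical}
\omega_2(S)\leq c_3d+\sqrt{d/|Q|}\,\log|S|.
\end{equation}

\begin{prop}\label{prop:simple}
The numbers $\omega_2(T)$ are bounded as $T$ runs over the finite simple groups.
\end{prop}
\begin{proof}
We may ignore cyclic groups and finitely many others. By the classification, $T$ is then alternating or of Lie type. By Lemma \ref{lem:calc}(4), we may replace alternating groups by symmetric groups. We claim that if $T$ is large enough, there are subgroups $Q\lhd M\leq T$ and elements $\tau_1,\tau_2\in T$ such that:
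\begin{itemize}
\item $M$ is generated by $4$ elements, and $T=\langle M,\tau_1,\tau_2\rangle$;
\item $Q$ is solvable;
\item $Q$ and the groups $E_i=M\cap\tau_iM\tau_i^{-1}$ have order at least $(\log|T|)^2$.
\end{itemize}

Assume the claim. Form the $T$-graph $Y$ with vertex set $T/M$ and edge set $T/E_1\sqcup T/E_2$, in which $gE_i$ joins $gM$ to $g\tau_iM$. It is connected. Lemma \ref{lem:calc}(3) gives $\lambda(H_1(Y))\leq\sqrt2$, and \eqref{eqn:radical} gives $\omega_2(M)\leq4c_3+2$. So Lemma \ref{lem:graph}(1) bounds $\omega_2(T)$. It remains to prove the claim.

Let $T=\Sym(m)$ and $l=\lfloor m/2\rfloor$. Take $Q=\langle(1\ 2),(3\ 4),\dots,(2l-1\ \,2l)\rangle$ and $M=Q\rtimes\Sym(l)$, which is generated by three elements. Take $\tau_1=(2\ 3)$ and $\tau_2=(m-1\ \,m)$. The group $\langle M,\tau_1,\tau_2\rangle$ contains all adjacent transpositions. Each $\tau_i$ commutes with at least $l-2$ of the listed generators of $Q$. So $Q$, $E_1$ and $E_2$ have order at least $2^{l-2}$, which exceeds $(\log m!)^2$ for large $m$.

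Let $T$ be of Lie type, with a $BN$-pair of rank $\ell$ and the usual field parameter $q$. For the standard facts below see \cite[Chapters 8, 13, 14]{Car}. We have $|T|\leq q^{8\ell^2}$, and each root subgroup has order at least $q$. Fix a simple root $\alpha$. Let $M$ be the standard maximal parabolic subgroup omitting $\alpha$, and let $Q$ be its unipotent radical. Let $\tau_1=\tau_2$ represent the reflection in $\alpha$. Then $M$ is a maximal subgroup not containing $\tau_1$. By the theorem of Burness, Liebeck and Shalev \cite{BLS}, every maximal subgroup of a finite simple group is generated by $4$ elements.

At least $\ell$ positive root subgroups correspond to roots involving $\alpha$, so $|Q|\geq q^\ell$. The group $E_1$ contains the Cartan subgroup and every positive root subgroup other than that of $\alpha$. If $\ell\geq2$, this gives $|E_1|\geq q^\ell$. If $\ell=1$, then $T$ is $\mathrm{PSL}_2(q)$, $\mathrm{PSU}_3(q)$, ${}^2B_2(q)$ or ${}^2G_2(q)$, and its Cartan subgroup has order at least $(q-1)/2$. In all cases $Q$ and $E_1$ have order at least $q^\ell/4$, while $\log|T|\leq8(\log_2q^\ell)^2$. Since $q^\ell\to\infty$ as $|T|\to\infty$, the claim follows.
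\end{proof}

Propositions \ref{prop:step} and \ref{prop:simple}, applied along a chief series, show that
\begin{equation}\label{eqn:omega2}
\omega_2(S)\leq c_4d\quad\text{for every $d$-generated finite group }S.
\end{equation}
In Theorem \ref{thm:C} the number of generators is not bounded. We remove this dependence by enlarging the vertex stabilizers one generator at a time.

\begin{proof}[Proof of Theorem \ref{thm:C}]
We must show that $\log\kappa(H_1(Y))\leq c\,e(Y)|S|$. Let $Y'$ be obtained from $Y$ by deleting one orbit of edges. Let $Y''$ be obtained from $Y$ by collapsing each component of $Y'$ to a vertex. The sequence
\[
0\to H_1(Y')\to H_1(Y)\to H_1(Y'')\to0
\]
is exact. By Lemma \ref{lem:calc}(2), we may therefore assume that $e(Y)=1$. We may also assume that $Y$ has no isolated vertices. Parts (1) and (2) of that lemma, together with \eqref{eqn:perm}, give
\[
\log\kappa(H_1(Y))\leq\log\kappa(\Omega D(Y))+\log\kappa(C_1(Y))\leq\log\kappa(\Omega D(Y))+|S|.
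\]

Choose an edge, running from $u_1$ to $u_2$. If its endpoints lie in different orbits, let $A_i$ be the stabilizer of $u_i$ and put $t=1$. Otherwise write $u_2=tu_1$, and let $A_1=A_2$ be the stabilizer of $u_1$. Choose chains
\[
1=B_{i,0}\leq B_{i,1}\leq\dots\leq A_i
\]
by adjoining one new element at each step until $A_i$ is reached, and keep them constant from then on. In the case of one vertex orbit, use the same chain for $i=1,2$. Each $B_{i,j}$ is generated by $j$ elements, and $|B_{i,j}|\geq2^j$ unless $B_{i,j}=A_i$.

Let $Y_j$ have vertex set $S/B_{1,j}\sqcup S/B_{2,j}$ in the first case and $S/B_{1,j}$ in the second. Its edge set is $S$, and the edge $g$ runs from $gB_{1,j}$ to $gtB_{2,j}$. Put $D_j=D(Y_j)$ and $L_j=H_1(Y_j)=\ker(\bbZ S\to D_j)$, so that $L_j=\Omega D_j$. The lattices $L_j$ increase with $j$, and $D_j=D(Y)$ for large $j$.

The components of $Y_j$ are permuted transitively, with stabilizer $\langle B_{1,j},B_{2,j},t\rangle$. By Lemma \ref{lem:graph}(2) and \eqref{eqn:omega2},
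\[
\lambda(D_j)\leq c_1+2,\qquad\lambda(L_j)\leq c_4(2j+1)+2c_1+1.
\]
The exact sequence $0\to L_{j+1}/L_j\to D_j\to D_{j+1}\to0$ then gives
\[
\lambda(L_{j+1}/L_j)\leq\lambda(L_{j+1})+\lambda(D_j)\leq c_5(j+1).
\]
It also embeds $L_{j+1}/L_j$ in the kernel of $C_0(Y_j)\to C_0(Y_{j+1})$. Only the orbits with $B_{i,j}\neq A_i$ contribute to this kernel, so its rank is at most $2^{1-j}|S|$. By parts (1) and (2) of Lemma \ref{lem:calc},
\[
\log\kappa(\Omega D(Y))\leq|S|\Big(\lambda(L_0)+c_5\sum_{j\geq0}(j+1)2^{(1-j)/2}\Big).
\]
The expression in parentheses is bounded by an absolute constant.
\end{proof}

Theorem \ref{thm:A} is the case $G=G_1*_HG_2$ of our last result.

\begin{thm}\label{thm:upper}
There is an absolute constant $c'$ such that every graph of groups with $e$ edges that is tame over $N$ has a completion with
\[
[K:N]\leq\min\{2^{c'es},\ 2^{c'e\gamma n^6}\}.
\]
\end{thm}
\begin{proof}
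Take a finite model of order $s$. Proposition \ref{prop:build} and Theorem \ref{thm:C} give a completion with $[K:N]\leq s\,2^{ces}$. This proves the first bound.

For the second bound, use the model $S\leq\Gamma\times\Sym(n)$ from Lemma \ref{lem:model}, with the notation of \eqref{eqn:W}. Let $S_0$ and $V$ be the kernels of $S\to\Gamma$ and $\bG\to\Gamma$, and put $k=|S_0|\leq n!$. The group $S_0$ acts trivially on $Z$. The centralizer $C_G(N)$ is a central extension of $V$ by $Z$.

We first lift most of $L$ to $W$. Let $F_a\geq R$ be the stabilizer in $V$ of $a\in\{1,\dots,n\}$. It acts freely on $\calT$, and conjugation by $\bG$ permutes the groups $F_a$. Each $F_a\cap F_b$ has index at most $\gamma n^2$ in $\bG$, so it is free of rank at most $e\gamma n^2$. Hence
\[
L_0=\ker\Big(L\to\bigoplus_{a,b}(F_a\cap F_b)^{ab}\Big)
\]
is a submodule of $L$, and $L/L_0$ is torsion-free of rank at most $e\gamma n^4$.

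Choose a homomorphic section $F_1\to C_G(N)$. It induces an additive section $\sigma:L\to W$. Conjugating the section by an element of $G$ gives a section over some $F_a$. On $F_1\cap F_a$, the two sections differ by a homomorphism to $Z$, and this homomorphism vanishes on $L_0$. So $\sigma$ is $S$-linear on $L_0$.

Next let $E=H_1(S_0\backslash Y)=H_1(V\backslash\calT)$. The graph $S_0\backslash Y$ is a $\Gamma$-graph with $e$ orbits of edges, so $\rk E\leq e\gamma$. By Theorem \ref{thm:C} and Lemma \ref{lem:calc}(5), $E$ has a sublattice $E'$ that is null for $S$ and has index at most $2^{ce\gamma}k^{e\gamma}$.

Let $p:L\to E$ be the natural map. It factors through $F_1^{ab}$, so $p(L_0)=0$. Put $\nu=\sum_{g\in S_0}g$, a central element of $\bbZ S$. Sending the image of an edge $y$ of $Y$ to $\nu y$ defines an $S$-linear map $t:E\to L$ with $tp=\nu$. The restriction of $t$ to $E'$ is null, so it lifts to an $S$-linear map $\tilde t:E'\to W$. On $L_1=p^{-1}(E')\supseteq L_0$, define
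\[
\theta(x)=(k-\nu)\sigma(x)+\tilde t(p(x)).
\]
This map is $S$-linear, because $k-\nu$ is central and annihilates $Z$. The image of $\theta(x)$ in $L$ is $kx$. For $x\in L_0$ we have $\nu x=0$, and so $\theta(x)=k\sigma(x)$.

Consider the submodule $\widetilde L=\theta(L_1)+\sigma(L_0)$ of $W$. Suppose that $\theta(x)+\sigma(y)\in Z$, with $x\in L_1$ and $y\in L_0$. Then $kx+y=0$. Since $L/L_0$ is torsion-free, $x\in L_0$, and thus $\theta(x)+\sigma(y)=\sigma(kx+y)=0$. So $\widetilde L\cap Z=0$.

The image of $\widetilde L$ in $L$ is $kL_1+L_0$, which has index at most $[E:E']\,k^{e\gamma n^4}$. Proposition \ref{prop:build} now gives a completion with
\[
[K:N]\leq\gamma k\cdot2^{ce\gamma}\,k^{e\gamma(n^4+1)}.
\]
Since $k\leq n!\leq2^{n^2}$, the second bound follows.
\end{proof}

\end{document}
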